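# The variational criterion for Talagrand's inequality is necessary, and its sharp constant is the golden ratio

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fontbona, Gozlan and Jabir derive Talagrand's inequality from the absence of nontrivial critical points of $aH(\cdot|\mu)-W_2^2(\cdot,\mu)$. They exclude such points using stronger inequalities, such as the logarithmic Sobolev inequality. We show that Talagrand's inequality itself suffices: on any Polish space, $\mathbf T_2(C)$ excludes nontrivial critical points for every $a>\frac{1+\sqrt5}{2}C$. The golden ratio is optimal, even for compactly supported Euclidean densities. We also find the optimal constant for each cost $d^p$, $p\ge2$, and a sharp converse to the variational form of the Otto–Villani theorem. Finally, in Euclidean space we strengthen their restricted log-Sobolev criterion to an equivalence, and we show that their original criterion is not necessary.

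## 1. Introduction

Let $(X,d)$ be a complete separable metric space. Fix $p\ge2$ and $x_0\in X$, and put $c=d^p$. Let $\mathcal P_p$ be the set of probability measures with finite $p$-th moment, with Wasserstein distance $W=W_p$. Fix $\mu\in\mathcal P_p$, not a Dirac mass. Let $C=C(\mu)\in(0,\infty]$ be the best constant in
$$W^p(\nu,\mu)\le C\,H(\nu|\mu)\quad\text{for all probability measures }\nu,$$
where $H$ is relative entropy. For $p=2$ this is Talagrand's inequality $\mathbf T_2(C)$. Write $I(\nu|\mu)=\int|\nabla\log\frac{d\nu}{d\mu}|^2d\nu$, and let $C_{LS}$ and $C_{WI}$ be the best constants in $H\le C_{LS}I$ and $W_2^2\le C_{WI}I$.

A *potential* of $\nu\in\mathcal P_p$ is a function $\psi\in L^1(\nu)$ for which there is $\varphi\in L^1(\mu)$ with
$$\psi(x)+\varphi(y)\le c(x,y)\ \text{ for all }x,y,\qquad \int\psi\,d\nu+\int\varphi\,d\mu=W^p(\nu,\mu).$$
Both functions are Borel, with values in $[-\infty,\infty)$. Potentials exist [V, Theorem 5.10]. For $a>0$ put
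$$F_a(\nu)=aH(\nu|\mu)-W^p(\nu,\mu),\qquad \Theta_a\psi=\frac{e^{\psi/a}\mu}{\int e^{\psi/a}d\mu}.$$

Call $\nu\in\mathcal P_p$ *$a$-critical* if it is equivalent to $\mu$ and $\nu=\Theta_a\psi$ for some potential $\psi$ of $\nu$. This is the Euler–Lagrange equation of [FGJ, Theorem 2.2]. Call $\nu$ *nontrivial* if $\nu\ne\mu$. With $\sup\emptyset=0$ and $\inf\emptyset=\infty$, set
$$A^*=\sup\{a:\text{a nontrivial $a$-critical measure exists}\},\qquad a_0=\inf\Big\{a>0:\int e^{c(x,x_0)/a}\mu(dx)<\infty\Big\}.$$
If $\mu$ has bounded support, then $a_0=0$.

Suppose $p=2$ and $\mu=\varrho\,dx$ on Euclidean $\mathbb R^n$. Then the $a$-critical measures are the measures $e^{-V}\mu\in\mathcal P_2$ such that $V+|x|^2/a$ is convex, $V$ is finite $\mu$-a.e., and
$$\varrho\big(x+\tfrac a2\nabla V\big)\det\big(\mathrm{Id}+\tfrac a2\nabla^2V\big)=e^{-V}\varrho\qquad\mu\text{-a.e.}\tag{1}$$
This is checked in Section 2. For compactly supported $\mu$, [FGJ] define $A(\mu)$ as the infimum of those $a$ for which $V=0$ is the only solution. Thus $A(\mu)\le A^*$.

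### Previous results

Otto and Villani [OV] proved $C\le4C_{LS}$ for $p=2$; see also [BGL]. Fontbona, Gozlan and Jabir reproved this by studying critical measures. For compactly supported Euclidean densities they obtained [FGJ, Proposition 3.2]
$$C\le A(\mu)\le2\sqrt{C_{WI}}\le4C_{LS}.\tag{2}$$
They deduced $A(\mu)\le16C$ for log-concave $\mu$, and asked for direct estimates of $A(\mu)$. For log-concave $\mu$, the HWI inequality of [OV] gives $C_{WI}\le C^2$, so (2) in fact yields $A(\mu)\le2C$. I know of no earlier bound on $A(\mu)$ in terms of $C$ without a curvature assumption.

Gozlan, Roberto and Samson [GRS] showed that $\mathbf T_2$ is equivalent to the log-Sobolev inequality restricted to semiconvex log-densities. By [FGJ, Theorem 3.2], the inequality restricted to semiconcave log-densities also implies $\mathbf T_2$. The converse was left open there.

### New results

Let
$$\kappa_p=\max_{\beta\ge0}\frac{(1+\beta)^p-\beta^p}{1+\beta^p},\qquad \Phi=\kappa_2=\frac{1+\sqrt5}2 .$$

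**Theorem 1.** For every $(X,d,\mu)$ as above,
$$C\le\max\{a_0,A^*\}\le\kappa_p\,C .$$
In particular, $C\le A(\mu)\le\Phi C$ for every compactly supported Euclidean density.

The left inequality is essentially the criterion of [FGJ]. The right inequality is its converse.

For $p=2$, let $B$ be the supremum of $a^2H(\nu|\mu)/W^2(\nu,\mu)$ over all $a>0$ and all nontrivial $a$-critical $\nu$. For Euclidean densities, critical measures satisfy $I=4W^2/a^2$. So $B/4$ is then the best log-Sobolev constant on critical measures.

**Theorem 2.** Let $p=2$.

1. We have $C\le\max\{a_0,B\}\le\Phi^2C$.
2. Let $a>C$, and let $\psi$ be a potential of a measure $\nu\in\mathcal P_2$ with $H(\mu|\nu)<\infty$. Then
$$H(\mu|\Theta_a\psi)\le\frac{C^2}{a(a-C)}\,H(\mu|\nu).$$

Part 1 turns the variational Otto–Villani theorem into an equivalence. The factor in part 2 is less than $1$ exactly when $a>\Phi C$. In that range, the fixed-point iteration for the critical equation converges geometrically to $\mu$.

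**Theorem 3 (sharpness).** For every $p\ge2$ and $\eta\in(0,1)$ there are $n$ and a compactly supported, absolutely continuous $\mu$ on $(\mathbb R^n,\|\cdot\|_p)$, with $C<\infty$, that has a nontrivial $a$-critical measure for every $a\in(0,(\kappa_p-\eta)C]$.

Hence $\kappa_p$ is optimal in Theorem 1, and $\sup_{n,\mu}A(\mu)/C(\mu)=\Phi$. Since $a^2H/W^2\ge a^2/C$, the constant $\Phi^2$ in Theorem 2 is optimal too. The dimension grows as $\eta\to0$; we do not determine the best constant in a fixed dimension.

The last two theorems concern the restricted criterion, with $p=2$.

**Theorem 4.** Let $\mu$ be a probability measure on Euclidean $\mathbb R^n$, and let $D,\lambda_+,\lambda_->0$. Suppose $H(\nu|\mu)\le D\,I(\nu|\mu)$ whenever $\nu\propto e^f\mu$, where $f$ is bounded, of class $C^{1,1}$, and $-2\lambda_-\mathrm{Id}\le\nabla^2f\le2\lambda_+\mathrm{Id}$. Then
$$C\le\max\{4D,1/\lambda_+\}+1/\lambda_- .$$

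Letting $\lambda_-\to\infty$ recovers the Euclidean case of [FGJ, Theorem 3.2], with the same constant. The new hypothesis is also necessary: by [GRS, Theorem 1.5], $\mathbf T_2(C)$ implies it for every $\lambda_-<1/C$, with $D=C(1-\lambda_-C)^{-2}$. The hypothesis of [FGJ] is not necessary:

**Theorem 5.** There is a smooth $V$ on $\mathbb R^2$ with bounded Hessian such that $\mu\propto e^{-V}dx$ satisfies $\mathbf T_2$, and there are probability measures $\nu_j=e^{f_j}\mu$, with $f_j$ concave quadratic polynomials, such that
$$\sup_jI(\nu_j|\mu)<\infty,\qquad W_1(\nu_j,\mu)\to\infty,\qquad H(\nu_j|\mu)\to\infty .$$

For this measure $C_{WI}=C_{LS}=\infty$, while Theorem 1 gives $A^*<\infty$.

Theorem 5 has a further consequence. By [OV], $\mathbf T_2(C)$ and $\nabla^2V\ge-K\,\mathrm{Id}$ imply a log-Sobolev inequality if $KC<2$. Whether a restriction on the constants is needed is recorded as open in [CG1, after Theorem 1.6], and the counterexamples of [CG2, G2] have no curvature lower bound. Theorem 5 shows that a restriction is needed.

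## 2. Potentials and minimizers

Let $(\psi,\varphi)$ be as in the definition of a potential of $\nu$. Both $\psi^+$ and $\varphi^+$ are bounded by a multiple of $1+c(\cdot,x_0)$. Every optimal coupling of $(\nu,\mu)$ is concentrated on *contact pairs*, that is, pairs with $\psi(x)+\varphi(y)=c(x,y)$. For such a pair,
$$\psi(z)-\psi(x)\le c(z,y)-c(x,y)\qquad\text{for all }z.\tag{3}$$

Put $\bar c(x)=\int c(x,y)\,\mu(dy)$. The function $\bar c^{1/p}-d(\cdot,x_0)$ is bounded, so $(1+\bar c)e^{\bar c/a}\in L^1(\mu)$ for $a>a_0$.

**Lemma 6.** Let $a>a_0$.

1. If $\nu\in\mathcal P_p$ has $H(\nu|\mu)<\infty$ and potential $\psi$, then
$$F_a(\Theta_a\psi)\le F_a(\nu)-aH(\nu|\Theta_a\psi).\tag{4}$$
2. $F_a$ attains its minimum on $\mathcal P_p$. Every minimizer $\nu$ is $a$-critical and satisfies $\nu\le e^{\bar c/a}\mu$.

Part 1 is the usual descent step for a difference of convex functions. Part 2 is a version of [FGJ, Theorems 2.1 and 2.2]. We prove it because we need minimizers to be equivalent to $\mu$.

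*Proof.* Normalize $\int\varphi\,d\mu=0$, so that $\psi\le\bar c$. Put $Z=\int e^{\psi/a}d\mu\in(0,\infty)$ and $\nu'=\Theta_a\psi$. Then $\nu'\in\mathcal P_p$ and $\psi\in L^1(\nu')$. By duality,
$$F_a(\nu')\le aH(\nu'|\mu)-\int\psi\,d\nu'=-a\log Z=F_a(\nu)-aH(\nu|\nu').$$
This proves (4).

If $F_a(\nu)\le0$, the same display gives $Z\ge1$, so $\nu'\le e^{\bar c/a}\mu$. The probability measures satisfying this bound form a $W$-compact set containing $\mu$, and $F_a$ is lower semicontinuous on it. Hence a global minimizer exists. By (4), every minimizer satisfies $\nu=\nu'$.

Suppose the density of a minimizer $\nu$ vanishes on a set of positive $\mu$-measure. Let $\sigma$ be $\mu$ conditioned on that set, and let $\nu_t=(1-t)\nu+t\sigma$. As $t\downarrow0$,
$$H(\nu_t|\mu)=H(\nu|\mu)-t\log(1/t)+O(t).$$
Write an optimal coupling of $(\nu_t,\mu)$ as $(1-t)\pi_0+t\pi_1$, where $\pi_0$ and $\pi_1$ have first marginals $\nu$ and $\sigma$. Let $\mu_1$ be the second marginal of $\pi_1$. Since $\mu_1\le\mu/t$, we have $W^p(\mu_1,\mu)\le a\log(1/t)-\min F_a$. Replacing $\pi_1$ by an optimal coupling of $(\nu,\mu_1)$ and using the triangle inequality gives
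$$W^p(\nu,\mu)-W^p(\nu_t,\mu)\le t\big[W^p(\nu,\mu_1)-W^p(\sigma,\mu_1)\big]=O\big(t\log^{1-1/p}(1/t)\big).$$
So $F_a(\nu_t)<F_a(\nu)$ for small $t$, a contradiction. ∎

**The Euclidean equation.** Let $p=2$ and $\mu=\varrho\,dx$. Given a critical measure, replace $\psi$ by $\inf_y\{|\cdot-y|^2-\varphi(y)\}$, which equals $\psi$ $\mu$-a.e. Then (1) is the Jacobian equation for the Brenier map $x+\frac a2\nabla V$, as in [FGJ, Corollary 2.1]. The form of this map also gives $I=4W^2/a^2$.

Conversely, let $V$ solve (1) under the stated conditions, and put $\nu=e^{-V}\mu$. The function $v=(|x|^2+aV)/2$ is convex, and we may take it lower semicontinuous. By (1), $\nabla^2v$ is invertible on a set $\Omega$ of full $\mu$-measure. The map $\nabla v$ is injective on $\Omega$, because a convex function is affine between two points with the same gradient. The area formula [AGS, §5.5] gives $(\nabla v)_\#\nu=\mathbf 1_{\nabla v(\Omega)}\mu$. Comparing masses, $(\nabla v)_\#\nu=\mu$. Thus $-aV=|x|^2-2v$ is a potential of $\nu$, with $\varphi=|y|^2-2v^*$, and $\nu$ is $a$-critical.

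## 3. Proofs of Theorems 1 and 2

The main idea is to apply the optimal transport from $\nu$ to $\mu$ a second time, now to $\mu$. The resulting coupling is still optimal, and data processing bounds its cost by the *reverse* entropy $H(\mu|\nu)$.

**Lemma 7.** Suppose $C<\infty$. Let $\nu,\sigma,\tau\in\mathcal P_p$ with $H(\tau|\nu)<\infty$, and let $\psi$ be a potential of $\nu$. Then $\psi\in L^1(\tau)$ and
$$\int\psi\,d\sigma-\int\psi\,d\tau\le\big(W(\sigma,\tau)+r\big)^p-r^p,\qquad\text{where } r=W(\tau,\mu)+\big(CH(\tau|\nu)\big)^{1/p}.$$

*Proof.* Write an optimal coupling of $(\nu,\mu)$ as $\nu(dx)P(x,dy)$. Since $\nu P=\mu$, data processing gives $H(\tau P|\mu)\le H(\tau|\nu)$. By the transport inequality, $\tau P\in\mathcal P_p$ and $r':=W(\tau,\tau P)\le r$.

Let $(X_1,Y)$ have law $\tau(dx)P(x,dy)$. As $\tau\ll\nu$, it is almost surely a contact pair. The positive parts of $\psi(X_1)$ and $\varphi(Y)$ are integrable, and $\psi(X_1)+\varphi(Y)\ge0$. So both are integrable, and by duality the coupling is optimal: $\mathbb E\,c(X_1,Y)=r'^p$.

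By gluing, add a variable $X_2$ of law $\sigma$, optimally coupled with $X_1$. By (3) and Minkowski's inequality,
$$\mathbb E\psi(X_2)-\mathbb E\psi(X_1)\le\mathbb E\,c(X_2,Y)-r'^p\le\big(W(\sigma,\tau)+r'\big)^p-r'^p .$$
The right side is nondecreasing in $r'$. ∎

*Proof of Theorem 1.* Let $a_0<a<C$. Since $a_0<\infty$, measures of finite entropy belong to $\mathcal P_p$. So $\min F_a<0$, and Lemma 6 gives a nontrivial $a$-critical measure. This proves the left inequality.

Now suppose $C<\infty$. Apply the transport inequality to $\mu$ conditioned on $\{d(\cdot,x_0)\ge r\}$. This is Marton's argument, and gives
$$\mu\{d(\cdot,x_0)\ge r\}\le\exp\big(-(r-W(\mu,\delta_{x_0}))_+^p/C\big).$$
Hence $a_0\le C$.

Let $\nu\neq\mu$ be $a$-critical. Add a constant to $\psi$ so that $\nu=e^{\psi/a}\mu$. Put
$$h=H(\nu|\mu)=\frac1a\int\psi\,d\nu\in(0,\infty),\qquad k=H(\mu|\nu),\qquad w=W(\nu,\mu).$$

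We first show $k<\infty$. Let $\tau_R$ be $\mu$ conditioned on $\{\psi\ge-R\}$. Since $\psi$ is finite $\mu$-a.e., $\tau_R\le2\mu$ for large $R$, so $W(\tau_R,\mu)$ stays bounded. Also
$$k_R:=H(\tau_R|\nu)=-\frac1a\int\psi\,d\tau_R-\log\mu\{\psi\ge-R\}<\infty .$$
Lemma 7 with $\sigma=\nu$ and $\tau=\tau_R$ gives $k_R=O(1+k_R^{1-1/p})$. So $k_R$ is bounded, and monotone convergence gives $\psi\in L^1(\mu)$. Thus $k=-\frac1a\int\psi\,d\mu<\infty$.

Lemma 7 with $\sigma=\nu$ and $\tau=\mu$ now gives
$$a(h+k)=\int\psi\,d\nu-\int\psi\,d\mu\le\big(w+(Ck)^{1/p}\big)^p-Ck .\tag{5}$$
(Entropy identities like the one on the left are also used for mean-field models; see [MR, Proposition 2.3].) Since $w^p\le Ch$,
$$a(h+k)\le C\big[(h^{1/p}+k^{1/p})^p-k\big]\le\kappa_pC\,(h+k).$$
Therefore $a\le\kappa_pC$. ∎

*Proof of Theorem 2.* Suppose $C<\infty$. For $p=2$, inequality (5) gives
$$ah\le w^2+2w\sqrt{Ck}-ak\le w^2(1+C/a).$$
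Hence $a^2h/w^2\le a+C\le(\Phi+1)C=\Phi^2C$. This is the upper bound in part 1.

For the lower bound we may assume $a_0<C$ and $B<\infty$. For $a\in(a_0,C)$, let $\nu_a$ minimize $F_a$, and put $h_a=H(\nu_a|\mu)$ and $m(a)=-F_a(\nu_a)>0$. If $C<\infty$, then $B\ge a^2/C$, and we let $a\uparrow C$.

It remains to exclude $C=\infty$. In that case $a^2h_a\le B(m(a)+ah_a)$ for all $a>a_0$. So for large $a$,
$$m(a+1)\ge m(a)-h_a\ge m(a)\Big(1-\frac B{a(a-B)}\Big).$$
Iterating shows that $m(a+j)$ stays bounded away from $0$ as $j\to\infty$. But the bound $\nu_a\le e^{\bar c/a}\mu$ forces $\nu_a\to\mu$ in total variation as $a\to\infty$, within a $W$-compact set. Thus $m(a)\le W^2(\nu_a,\mu)\to0$, a contradiction.

For part 2, Lemma 7 gives $\psi\in L^1(\mu)$. Since $a>a_0$, the measure $\nu'=\Theta_a\psi$ is well defined and belongs to $\mathcal P_2$, and $h'=H(\nu'|\mu)$ is finite. Put $k'=H(\mu|\nu')$ and $k=H(\mu|\nu)$. Lemma 7 with $\sigma=\nu'$ and $\tau=\mu$ gives
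$$a(h'+k')\le Ch'+2C\sqrt{h'k}.$$
Hence $ak'\le2C\sqrt{h'k}-(a-C)h'\le C^2k/(a-C)$. ∎

## 4. Sharpness: proof of Theorem 3

Near equality in (5) requires $\nu$, $\mu$ and $\mu P$ to be nearly aligned. We place them near three collinear points. We join these points by a polygonal curve along which each coordinate moves in turn, which keeps the transport constant small.

Write $\kappa=\kappa_p$ and $\|\cdot\|=\|\cdot\|_p$. Choose $\beta>0$ attaining the maximum that defines $\kappa$. Put $q=\beta^p$ and $M=1+\kappa(2+q)$. Then
$$(1+\beta)^p-\beta^p=\kappa(1+q).\tag{6}$$

Fix $n\ge4$. Write $[s]=\min\{\max\{s,0\},1\}$. Define a bounded Lipschitz curve $\gamma:\mathbb R\to\mathbb R^n$ by
$$\gamma_i(s)=\begin{cases}[s-i+1]+\frac Mn[s-n],&s\ge0,\\[2pt]-\beta\,\big[\,|s|/q-n+i\,\big],&s\le0.\end{cases}$$
It satisfies $\gamma(0)=0$ and $\gamma(n)=\mathbf 1=(1,\dots,1)$. It equals $z^*=(1+M/n)\mathbf 1$ for $s\ge n+1$, and $y^*=-\beta\mathbf 1$ for $s\le-qn$. Using $u^p\le u$ on $[0,1]$ and the triangle inequality, we get
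$$\|\gamma(s)-\gamma(t)\|^p\le\theta_n|s-t|\quad\text{whenever }st\ge0,\qquad\theta_n=(1+Mn^{1/p-1})^p.\tag{7}$$
Note that $\theta_n\to1$ as $n\to\infty$.

Let $\mu_N$ be the law of $\gamma(S)+\xi/N$, where $S$ has density $\frac N2e^{-N|s|}$ and $\xi$ is independent and uniform on $[0,1]^n$. It is absolutely continuous. For $N\ge1$ it is supported in a fixed compact cube $Q\supset\gamma(\mathbb R)$. In what follows $N\to\infty$, and implicit constants may depend on $n$ and $p$.

### Step 1: $\limsup_N N\,C(\mu_N)\le\theta_n$

Let $\mathfrak m=\frac12e^{-|s|}ds$, and fix $\lambda\in(0,\frac12)$. Talagrand [T, Theorem 1.2] proved that the optimal cost of transporting $\mathfrak m$ to any $\sigma$ is at most $H(\sigma|\mathfrak m)$, for the cost $\zeta(s-t)$ given by
$$\zeta(u)=(1/\lambda-1)\big(e^{-\lambda|u|}-1+\lambda|u|\big).$$
Since $\zeta$ is convex, the nondecreasing map $T$ from $\mathfrak m$ to $\sigma$ is optimal. Hence
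$$\int\zeta(T(t)-t)\,\mathfrak m(dt)\le H(\sigma|\mathfrak m).\tag{8}$$

Put $\Gamma(s)=N^{1/p}\gamma(s/N)$ and $\theta'=\theta_n/(1-2\lambda)$. Since $\gamma$ is Lipschitz, $c(\Gamma(s),\Gamma(t))\le O(N^{1-p})|s-t|^p$. Now $\zeta(u)\ge(1-2\lambda)|u|$ for large $|u|$. On bounded sets $|u|^p=O(\zeta(u))$, because $p\ge2$. Together with (7), this gives, for large $N$,
$$c(\Gamma(s),\Gamma(t))\le\theta'\zeta(s-t)\qquad(st\ge0).$$
If $st<0$, the triangle inequality through $\Gamma(0)$ and the bound $\zeta(s)\le\zeta(s-t)$ give
$$c(\Gamma(s),\Gamma(t))\le(1+\lambda)\theta'\zeta(s-t)+O_\lambda(N^{1-p})|t|^p.$$

By monotonicity, $J=\{t:tT(t)<0\}$ is empty or an interval with endpoint $0$. There is a constant $K_\lambda$ such that
$$\int_J|t|^p\,d\mathfrak m\le K_\lambda\int_J\zeta(t)\,d\mathfrak m$$
for all such intervals. Indeed, for length at most $1$ this holds pointwise. For greater length, the left integral is bounded above and the right one is bounded below. Also $\zeta(t)\le\zeta(T(t)-t)$ on $J$. So (8) gives, uniformly in $\sigma$,
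$$W^p(\Gamma_\#\sigma,\Gamma_\#\mathfrak m)\le\big((1+\lambda)\theta'+o(1)\big)H(\sigma|\mathfrak m).$$
Every probability measure $\rho\cdot\Gamma_\#\mathfrak m$ is the image of $\sigma=(\rho\circ\Gamma)\mathfrak m$, which has the same relative entropy. Rescaling and letting $\lambda\to0$, the transport constant $C_1$ of the law of $\gamma(S)$ satisfies $\limsup_N NC_1\le\theta_n$.

The law of $\xi$ is a Lipschitz image of a Gaussian, so it satisfies $\mathbf T_2$. Having bounded support, it has a finite constant for the cost $c$. So the constant $C_2$ of the law of $\xi/N$ is $O(N^{-p})$. By tensorization [T], the product of the two laws satisfies the transport inequality with cost $c(x_1,y_1)/C_1+c(x_2,y_2)/C_2$ and constant $1$. Lifting densities as above and using Minkowski's inequality gives $C(\mu_N)^{1/p}\le C_1^{1/p}+C_2^{1/p}$. This proves Step 1.

### Step 2: a barrier

Define the bounded function
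$$\Psi(s)=c\big(\gamma(\min\{s,n\}),y^*\big)-c(\mathbf 1,y^*)-M(1-[s-n]).$$
It vanishes on $[n+1,\infty)$ and equals $-M(n+1-s)$ on $[n,n+1]$. For $0\le s\le n$ we have $\gamma_i(s)\in[0,1]$ and $\sum_i\gamma_i(s)=s$. For $s\le0$ we have $\Psi(s)\le\Psi(0)$. So convexity of $u\mapsto(u+\beta)^p$ and (6) give
$$\Psi(s)\le-M-\kappa(1+q)(n-s^+)\qquad(s\le n).\tag{9}$$

Put $J_j=[n-j,\infty)$ for $-1\le j<n$, and $J_n=\mathbb R$. Put $t_0=2$, and $t_j=-qj$ for $1\le j\le n$. We claim that for $0\le j\le n$ and $t\le t_j$,
$$s\mapsto c(\gamma(s),\gamma(t))-\Psi(s)\quad\text{is nondecreasing on }J_j.\tag{10}$$
There are three ranges to check.

- On $[n+1,\infty)$ the function is constant.
- On $[n,n+1]$, every coordinate of $\gamma(s)$ is at least $1$. Every coordinate of $\gamma(t)$ is at most $1$, and at least $n-2$ of them are nonpositive. So the first term has derivative at least $\frac Mn\,p(n-2)\ge M$.
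- On $J_j\cap(-\infty,n]$, only the coordinates $i>n-j$ of $\gamma(s)$ vary. In those coordinates $\gamma(t)$ agrees with $y^*$, so the function is constant.

Let $\mathcal S$ be the set of $L$-Lipschitz functions $\psi$ on $Q$ such that
$$\psi(z^*)=0,\qquad\psi\circ\gamma\le\Psi+1 .$$
Here $L$ is independent of $N$. We take it large enough that $-L\|\cdot-z^*\|\in\mathcal S$ and that $c(\cdot,y)$ is $L$-Lipschitz on $Q$ for all $y\in Q$. Then $\mathcal S$ is nonempty and compact in the uniform norm. Functions on $Q$ are extended by $-\infty$.

### Step 3: $\mathcal S$ is invariant

Let $a=\alpha/N$ with $\alpha\in[1,\kappa]$. Let $\psi\in\mathcal S$ and $\nu=\Theta_a\psi$, with reference measure $\mu_N$. Choose a potential of $\nu$ of the form $\psi'=\min_{y\in Q}\{c(\cdot,y)-\varphi(y)\}$ on $Q$, with $\psi'(z^*)=0$. It is $L$-Lipschitz. We show that $\psi'\in\mathcal S$ for large $N$, uniformly in $\psi$ and $\alpha$.

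Tilt the law of $(S,\xi)$ by $e^{\psi(\gamma(S)+\xi/N)/a}$. This represents $\nu$ as the law of $\gamma(S')+\xi'/N$ with $\xi'\in[0,1]^n$. Since $\psi$ is $L$-Lipschitz, the density of $S'$ is within constant factors of $e^{NE}/\int e^{NE}$, where
$$E(s)=\psi(\gamma(s))/\alpha-|s|+n+1 .$$
For $s\ge n+1$ we have $E(s)=n+1-s$. On $[n,n+1]$ we have $E\le1$, since $1\le\alpha\le M$. By (9) and the choice of $M$,
$$E(s)\le-1-q(n+1-s^+)-s^-\qquad(s\le n).$$
Therefore $1/N\le\int e^{NE}\le O(e^N)$, and
$$\mathbb P(S'\in J_{-1})\gtrsim N^{-1}e^{-N},\qquad\mathbb P(S'\notin J_{j-1})\lesssim Ne^{-N(1+qj)}\quad(1\le j\le n).\tag{11}$$
On the other hand, $\mathbb P(S>t_0)=\frac12e^{-2N}$, and $\mathbb P(S\le t_j)=\frac12e^{-Nqj}$ for $j\ge1$. So for large $N$,
$$\mathbb P(S'\in J_{j-1})+\mathbb P(S\le t_j)>1\qquad(0\le j\le n).$$
Consequently every coupling of $(\nu,\mu_N)$ gives positive mass to
$$\big(\gamma(J_{j-1})+[0,1/N]^n\big)\times\big(\gamma((-\infty,t_j])+[0,1/N]^n\big).$$
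Applying this to an optimal coupling, we find a contact pair for $\psi'$ within $O(1/N)$ of some $(\gamma(s_j),\gamma(r_j))$, with $s_j\in J_{j-1}$ and $r_j\le t_j$.

Let $s\in J_j\setminus J_{j-1}$, so that $s<s_j$. By (3) and (10),
$$\begin{aligned}\psi'(\gamma(s))-\psi'(\gamma(s_j))&\le c(\gamma(s),\gamma(r_j))-c(\gamma(s_j),\gamma(r_j))+O(1/N)\\&\le\Psi(s)-\Psi(s_j)+O(1/N).\end{aligned}$$
Thus $g=\psi'\circ\gamma-\Psi$ satisfies $\sup_{J_j}g\le\sup_{J_{j-1}}g+O(1/N)$. Since $g=0$ on $J_{-1}$, we get $g\le O(1/N)\le1$ on $\mathbb R$. Hence $\psi'\in\mathcal S$.

### Step 4: conclusion

Choose $\psi\in\mathcal S$ minimizing the continuous function $\psi\mapsto F_a(\Theta_a\psi)$, and let $\nu,\psi'$ be as in Step 3. Since $\psi'\in\mathcal S$, inequality (4) forces $\nu=\Theta_a\psi'$. As $\psi'$ is bounded on $Q$, the measure $\nu$ is $a$-critical. It is nontrivial for large $N$: by (11) with $j=1$ we have $\nu\{x_1\ge1\}\to1$, whereas $\mu_N\to\delta_0$.

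So nontrivial critical measures exist for all $a\in[1/N,\kappa/N]$. Theorem 1 then gives $C(\mu_N)\ge1/N$, so by Lemma 6 they also exist for all $a<1/N$. Finally, Step 1 gives
$$\frac\kappa N\ge\frac{\kappa}{\theta_n+o(1)}\,C(\mu_N).$$
Take $n$ large, and then $N$ large. ∎

## 5. Proof of Theorem 4

We run the Hamilton–Jacobi argument of [BGL] along the Lasry–Lions regularization [LL]. Let $g$ be bounded and continuous. For $0<t<1$ put
$$\hat g(z)=\inf_y\{g(y)+|z-y|^2\},\qquad u_t(x)=\sup_z\Big\{\hat g(z)-\frac{|x-z|^2}{1-t}\Big\}.$$
Then $\hat g\le u_t\le g$, and $u_t+|x|^2/(1-t)$ is convex. Moreover,
$$\hat g(z)-\frac{|x-z|^2}{1-t}-\frac{|x|^2}t=\big(\hat g(z)-|z|^2\big)-\frac{|x-tz|^2}{t(1-t)}$$
is jointly concave in $(x,z)$ and strictly concave in $z$. So $u_t-|x|^2/t$ is concave, and $u_t\in C^{1,1}$.

The maximizer $z$ is unique, and $|x-z|^2\le\operatorname{osc}g$. By the envelope theorem, $u$ is $C^1$ in $(t,x)$ and
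$$\partial_tu_t=-\frac{|x-z|^2}{(1-t)^2}=-\frac14|\nabla u_t|^2 .$$
These derivatives are bounded in $x$, locally uniformly in $t$.

Put $b=\max\{4D,1/\lambda_+\}$, $b'=b+1/\lambda_-$ and $t_*=b/b'$. For $t\le t_*$, the function $f_t=tu_t/b$ satisfies
$$-2\lambda_-\mathrm{Id}\le-\frac{2t}{b(1-t)}\mathrm{Id}\le\nabla^2f_t\le\frac2b\mathrm{Id}\le2\lambda_+\mathrm{Id}.$$
Let $\nu_t\propto e^{f_t}\mu$ and $\Lambda(t)=\frac bt\log\int e^{f_t}d\mu$. By the hypothesis,
$$\Lambda'(t)=\frac b{t^2}\Big(H(\nu_t|\mu)-\frac b4I(\nu_t|\mu)\Big)\le0\qquad(0<t\le t_*).$$
Using $\hat g\le u_t\le g$, we get
$$b'\log\int e^{\hat g/b'}d\mu\le\Lambda(t_*)\le\limsup_{t\downarrow0}\Lambda(t)\le\int g\,d\mu .$$
The variational formula for entropy now gives $\int\hat g\,d\nu-\int g\,d\mu\le b'H(\nu|\mu)$ for every $\nu$. Taking the supremum over $g$ gives $W_2^2(\nu,\mu)\le b'H(\nu|\mu)$. ∎

## 6. Proof of Theorem 5

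**The potential.** In polar coordinates $(r,\vartheta)$ let $V_0=\exp G(\log r,\vartheta)$, where
$$G(t,\vartheta)=2t+2(1+\cos\vartheta)\sin t+6\cos\vartheta .$$
Then $V_0\asymp|x|^2$ and $V_0(e^{2\pi}x)=e^{4\pi}V_0(x)$, so $\nabla^2V_0$ is bounded on $\mathbb R^2\setminus\{0\}$. Let $V$ be smooth on $\mathbb R^2$ and equal to $V_0$ outside the unit disc. Put $K=\sup\|\nabla^2V\|$ and $\mu\propto e^{-V}dx$.

We have $G_\vartheta=-(2\sin t+6)\sin\vartheta$ and $G_t=2+2(1+\cos\vartheta)\cos t$. So the critical points are given by $\vartheta=0$ and $\cos t=-\frac12$. There the Hessian of $G$ is $\operatorname{diag}(-4\sin t,\,-2\sin t-6)$, which is invertible and has negative trace. Since $(t,\vartheta)$ are conformal coordinates, every critical point of $V_0$ is nondegenerate and has $\Delta V_0<0$.

Let $\Sigma$ consist of these critical points and the origin, and put $\delta=\operatorname{dist}(\cdot,\Sigma)$. By scaling and compactness, there is $\varepsilon>0$ such that, for $x\ne0$,
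$$|\nabla V_0|\ge\varepsilon\delta,\qquad\text{and}\qquad\Delta V_0\le-\varepsilon\ \text{ wherever }\delta\le\varepsilon|x|.$$
Where $\delta>\varepsilon|x|$, we have $|\nabla V_0|\ge\varepsilon^2|x|$. So there are $\varepsilon_1>0$ and a disc $\mathbb D$ outside which
$$U:=\tfrac14|\nabla V|^2-\tfrac12\Delta V\ge\varepsilon_1(1+|\nabla V|^2).\tag{12}$$

**Talagrand's inequality.** We pass through a weighted Poincaré inequality, in the spirit of [G1, CGW]. For $g\in C_c^\infty$, integration by parts gives
$$\int|\nabla g|^2d\mu-\int Ug^2d\mu=\int\big|\nabla g-\tfrac12g\nabla V\big|^2d\mu\ge0 .$$
Choose $R\ge1$ with $2K^2/R^2\le\varepsilon_1/2$. Put $\omega=(R^2+|\nabla V|^2)^{1/2}$, so that $|\nabla\omega|\le K$. Taking $g=f/\omega$ gives
$$\int\frac{U-2K^2/R^2}{\omega^2}f^2\,d\mu\le2\int\frac{|\nabla f|^2}{\omega^2}\,d\mu .$$
By cutoff, this holds for all bounded smooth $f$. The coefficient on the left is bounded, and by (12) it is at least $\varepsilon_1/(2R^2)$ outside $\mathbb D$. Subtract from $f$ its mean on $\mathbb D$, and use the Poincaré inequality on $\mathbb D$. We obtain
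$$\operatorname{Var}_\mu f\le K'\int\omega^{-2}|\nabla f|^2d\mu .$$
This is the Poincaré inequality for the complete Riemannian metric $\omega^2|dx|^2$. Let $d_\omega$ be its distance. By the Bobkov–Gentil–Ledoux theorem ([BGL]; [V, Theorem 22.25]), it implies that the transport cost for $\min\{d_\omega^2,d_\omega\}$ is at most a constant times $H(\cdot|\mu)$.

Clearly $d_\omega(x,y)\ge\ell:=|x-y|$. To obtain $\mathbf T_2$ it remains to show $d_\omega(x,y)\gtrsim\ell^2$. We may assume $|x|\ge\ell/2$. The moduli of distinct nonzero points of $\Sigma$ differ by a factor of at least $e^{2\pi/3}>3$. So the disc of radius $\ell/4$ about $x$ contains at most one point of $\Sigma$. Let $s_0$ be its distance from $x$, with $s_0=\infty$ if there is none.

On the circle of radius $s\le\ell/8$ about $x$ we have $\delta\ge\min\{\ell/8,|s-s_0|\}$. Every path from $x$ to $y$ crosses all these circles, and $\omega\gtrsim\delta$ everywhere. Hence
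$$d_\omega(x,y)\gtrsim\int_0^{\ell/8}\min\{\ell/8,|s-s_0|\}\,ds\ge\frac{\ell^2}{256}.$$
So $\mu$ satisfies $\mathbf T_2$.

**The measures $\nu_j$.** Take $z_j\in\Sigma$ with $1<|z_j|\to\infty$, and let $\nu_j\propto e^{-K|x-z_j|^2}\mu$. The function $V_j=V+K|x-z_j|^2$ has Hessian at least $K\,\mathrm{Id}$, and $\nabla V_j(z_j)=0$. Integrating by parts,
$$K\int|x-z_j|^2d\nu_j\le\int(x-z_j)\cdot\nabla V_j\,d\nu_j=2 .$$
Therefore $I(\nu_j|\mu)=4K^2\int|x-z_j|^2d\nu_j\le8K$, while $W_1(\nu_j,\mu)\to\infty$. By $\mathbf T_2$, also $H(\nu_j|\mu)\to\infty$. ∎
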